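# Sudden death of all entanglement among $N$ accelerating qubits at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ qubits coupled to massless scalar fields through the Unruh-Wald interaction, without perturbative, rotating-wave or Markov approximations. For any nonzero couplings and energy gaps, and for every initial state, the final state is fully separable once $N-1$ of the accelerations exceed a finite value. When each qubit has its own field, this holds for a general switching function, the threshold is independent of $N$, and we find its exact weak-coupling asymptotics. For rectangular switching, full separability also occurs when all the qubits share one field. The number $N-1$ cannot be lowered. Within the near-horizon approximation in which it was posed, this proves a conjecture of Dai, Shen and Shi on qubits near a black hole.

## I. INTRODUCTION

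A black hole radiates at the Hawking temperature [1], and a detector with uniform acceleration $a$ responds to the Minkowski vacuum as to a bath of temperature $a/2\pi$ [2,3]. Qubits that accelerate, or are held at rest near a horizon, are therefore exposed to noise. One would like to know how much of their entanglement survives.

For two qubits, entanglement was found to vanish at a finite acceleration [4,5]. Dai, Shen and Shi [6] studied three qubits in the GHZ and W states, each qubit having its own scalar field. They found that all the negativities vanish when two of the accelerations are large. They conjectured that every kind of entanglement among $N$ qubits dies when $N-1$ of them are close enough to a horizon, and they left open the case of a common field. Other three- and four-qubit states have been treated since [7]. These calculations keep only the first order of the evolution operator, although the death occurs where the transition probabilities are of order one.

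More is known at weak coupling. Under a Markov master equation, any number of qubits in independent thermal baths become separable in a finite time [8]. Exact death times are known for such equations [9], including that of an accelerated detector [10], and the Markovian version of the conjecture follows readily from them. Resonance theory controls the error for two weakly coupled qubits in local and collective baths [11]. Exact solutions exist for oscillator detectors [12] and for gapless or instantaneously coupled qubits [13].

These results do not decide what happens to gapped qubits when the coupling is fixed and the acceleration grows. The noise then eventually dominates the gap. Instead of thermalizing, a qubit freezes in the eigenbasis of its coupling operator, and its channel approaches the *boundary* of the set of entanglement-breaking channels. A small error of fixed size can put it on either side. A common field adds a further difficulty, since it can create entanglement [14].

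In this paper we settle both cases with the exact dynamics. The frozen qubit still flips incoherently with a probability of order $1/a$, and we show that these rare flips outweigh all the remaining coherences. We prove *full separability*,

$$\rho=\sum_i P_i\,\rho_i^{(1)}\otimes\cdots\otimes\rho_i^{(N)},\qquad P_i\ge0. \tag{1}$$

This implies that all the tangles used in Ref. [6] vanish. It also excludes bound entanglement, which negativities do not detect.

## II. METHOD

### A. Model

We write the metric of the Rindler wedge as $ds^2=z^2(-dt^2+d\Sigma^2)$, where $d\Sigma^2=(dz^2+d\mathbf y^2)/z^2$ is the metric of hyperbolic space $H^3$. Qubit $q$ is at rest at $\mathbf x_q=(1/a_q,\mathbf y_q)$. Its proper acceleration is $a_q$ and its proper time is $\tau=t/a_q$. The hyperbolic distance between two qubits is given by

$$\cosh r_{qq'}=\tfrac12\left(a_q/a_{q'}+a_{q'}/a_q+a_qa_{q'}|\mathbf y_q-\mathbf y_{q'}|^2\right). \tag{2}$$

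A real massless field $\Phi$ starts in the Minkowski vacuum $|0\rangle$, uncorrelated with the qubits. For $\phi=z\Phi$ and two points at distance $r$,

$$\langle\phi(t,\mathbf x)\phi(0,\mathbf x')\rangle=\frac{1}{8\pi^2[\cosh r-\cosh(t-i0)]}=\int d\omega\,\frac{\omega e^{-i\omega t}u_\omega(r)}{4\pi^2(1-e^{-2\pi\omega})},\qquad u_\omega(r)=\frac{\sin\omega r}{\omega\sinh r}. \tag{3}$$

Frequency integrals run over the whole real line.

Let $\phi_q(t)$ be the average of $\phi$ with a smooth profile $\psi\ge0$ of unit integral over $H^3$. The profile is spherically symmetric about $\mathbf x_q$ and is supported within a distance $R$ of it, where $R>0$ is arbitrary but fixed. The proper size of the qubit is thus a fixed multiple of its distance $1/a_q$ from the horizon. Some such shrinking is necessary for the qubit to fit outside the horizon.

In the interaction picture of the field, the Unruh-Wald Hamiltonian [3,6] with a real profile is

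$$H(t)=\sum_q\left[\frac{\epsilon_q}{2}Z_q+\lambda_q\chi_q(t/a_q)X_q\phi_q(t)\right],\qquad \epsilon_q=\frac{\Omega_q}{a_q}. \tag{4}$$

Here $X_q$ and $Z_q$ are Pauli matrices, $\Omega_q>0$ is the gap, and $\lambda_q\neq0$ is the coupling. The $q$th term acts for $0\le t\le L_q\equiv a_qT_q$, where $T_q$ is a fixed proper duration. We drop the free evolution outside this window, which is a local unitary.

The switching function $\chi_q:[0,T_q]\to[0,1]$ is continuous, of bounded variation, and not identically zero. We call $\chi_q\equiv1$ *rectangular*. Either each qubit has its own copy of the field, as in Ref. [6], or all share one field.

By the mean-value property of the spherical functions $u_\omega$, each smearing multiplies the integrand of Eq. (3) by

$$F(\omega)=\frac{4\pi}{\omega}\int_0^R\psi(r)\sinh r\,\sin\omega r\,dr .$$

This is the Fourier transform of a smooth even function supported in $[-R,R]$. It satisfies $F(0)>0$, and $F(0)\to1$ as $R\to0$. The noise kernel $\nu_{qq'}(t)=\mathrm{Re}\langle\phi_q(t)\phi_{q'}(0)\rangle$ and the retarded kernel $G_{qq'}(t)=i\theta(t)\langle[\phi_q(t),\phi_{q'}(0)]\rangle$ are

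$$\nu_{qq'}(t)=\int d\omega\,S(\omega)u_\omega(r_{qq'})\cos\omega t,\qquad S(\omega)=\frac{\omega\coth\pi\omega}{8\pi^2}F(\omega)^2, \tag{5}$$

$$G_{qq'}(t)=\frac{\theta(t)}{4\pi^2}\int d\omega\,\omega F(\omega)^2u_\omega(r_{qq'})\sin\omega t. \tag{6}$$

We denote the kernels with $q=q'$ by $\nu_0$ and $G_0$. They do not depend on the acceleration. Since $S$ is analytic and rapidly decreasing in the strip $|\mathrm{Im}\,\omega|\le1/2$, we have $|\nu_0(t)|\le Ce^{-|t|/2}$. The kernel $G_0$ is bounded and vanishes outside $[0,2R]$.

For $q\ne q'$, Eqs. (5) and (6) give

$$|u_\omega(r_{qq'})|\le\kappa,\qquad \sup|\nu_{qq'}|+\int|G_{qq'}|\,dt\le C\kappa,\qquad \kappa\equiv\max_{q\ne q'}\frac{1+r_{qq'}}{\sinh r_{qq'}}. \tag{7}$$

For separate fields the cross kernels vanish, and we set $\kappa=0$.

The letters $c,C$ denote positive constants. In this section they depend only on $\psi$ and on the variations of the $\chi_q$. Later constants, and those in $O(\cdot)$, may depend on any parameter except the accelerations.

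### B. Sum over histories

Let $\Lambda$ be the exact channel of the qubits. We use the eigenbasis $|s\rangle$, $s=\pm1$, of $X$, in which $Z|s\rangle=|-s\rangle$. The Choi matrix is $J=\sum_{s,s'}|s\rangle\langle s'|\otimes\Lambda(|s\rangle\langle s'|)$, with $s,s'$ running over strings if there are several qubits.

A channel is *entanglement breaking* if $\Lambda(\rho)=\sum_i\mathrm{Tr}(M_i\rho)\sigma_i$ with $M_i,\sigma_i\ge0$. This is equivalent to separability of $J$ [15]. For one qubit it is therefore equivalent to positivity of the partial transpose $J^\Gamma$ [16].

We expand the evolution in the bounded terms $\epsilon_qZ_q/2$, as is standard for the spin-boson model [17]. A *history* consists of piecewise constant functions $s_q(t),s_q'(t)=\pm1$ for the ket and the bra. Each flip of $s_q$ has weight $-i\epsilon_q\,dt/2$, and each flip of $s'_q$ has weight $+i\epsilon_q\,dt/2$.

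Along $s$, the field evolves with $V[s]=\mathcal T\exp(-i\sum_q\int\lambda_q\chi_qs_q\phi_q\,dt)$, which is a displacement operator times a phase. An element of $J$ is the weighted sum, over histories with the prescribed initial and final values, of the influence functional

$$\mathcal F=\langle0|V[s']^\dagger V[s]|0\rangle=\exp\big(-2\langle f,\nu f\rangle+2i\langle f,Gg\rangle\big). \tag{8}$$

Here

$$\xi_q=\tfrac12(s_q-s'_q),\qquad \zeta_q=\tfrac12(s_q+s_q'),\qquad f_q=\lambda_q\chi_q\xi_q,\qquad g_q=\lambda_q\chi_q\zeta_q,$$

and $\langle f,Gg\rangle=\sum_{q,q'}\iint f_q(t)G_{qq'}(t-t')g_{q'}(t')\,dt\,dt'$, with the same notation for $\nu$. The sum converges absolutely, because $|\mathcal F|\le1$ and the absolute weights for given initial values add up to $\prod_qe^{\Omega_qT_q}$.

A maximal interval on which $\xi_q\ne0$ is called a *blip*. Every flip begins or ends a blip.

### C. Suppression of blips

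Suppose $(N-1)\kappa\le1/2$, and let $n_q$ be the number of flips of $s_q$ and $s'_q$ together. We claim that

$$|\mathcal F|\le\prod_qB_q^{\,n_q+1}\exp\Big(-b_q\int\chi_q^2\xi_q^2\,dt\Big),\qquad b_q=c\lambda_q^2,\quad B_q=e^{C\lambda_q^2}. \tag{9}$$

The matrix $u_\omega(r_{qq'})$ has unit diagonal, so it is at least $1/2$ by Eq. (7). With $\hat f(\omega)=\int fe^{i\omega t}dt$, it follows that $2\langle f,\nu f\rangle\ge\sum_q\int S|\hat f_q|^2d\omega$.

Choose $\omega_0,S_0>0$ such that $S\ge S_0$ for $|\omega|\le\omega_0$. For $f_q$ extended by zero,

$$\|f_q(\cdot+h)-f_q\|_2^2\le2h\|f_q\|_\infty\mathrm{Var}f_q .$$

Average this over $0\le h\le2/\omega_0$. The average of $|e^{i\omega h}-1|^2$ is at least $1$ when $|\omega|\ge\omega_0$. Plancherel's theorem then bounds the high-frequency part of $\hat f_q$ and gives

$$\int S|\hat f_q|^2d\omega\ge2\pi S_0\Big(\|f_q\|_2^2-\frac{2}{\omega_0}\|f_q\|_\infty\mathrm{Var}f_q\Big).$$

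Since $\|f_q\|_\infty\le|\lambda_q|$ and $\mathrm{Var}f_q\le|\lambda_q|(n_q+2+\mathrm{Var}\chi_q)$, this proves Eq. (9).

The bound factorizes over the qubits, so we drop the index $q$. There are $2^n$ ways of assigning $n$ flips to the ket and the bra. For given initial values, the sum over histories is thus dominated by the *majorant*

$$B(B\epsilon)^n\,e^{-b\int\chi^2\xi^2dt}\,dt_1\cdots dt_n,\qquad t_1<\dots<t_n, \tag{10}$$

whose total mass is at most $Be^{B\Omega T}$.

For rectangular switching we can integrate over the length of each blip and the position of each interior blip. Histories with $m$ interior blips, and with $k\in\{0,1,2\}$ blips touching an end of the window, have majorant mass at most

$$B\,\delta^k\frac{\Delta^m}{m!},\qquad \delta=\frac{B\epsilon}{b}=O(L^{-1}),\qquad \Delta=\frac{B^2\epsilon^2L}{b}=O(L^{-1}). \tag{11}$$

The one remaining history is a blip that fills the window. It has mass $Be^{-bL}$.

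### D. Flip probability

Consider one qubit with $\chi\equiv1$. Take a history that goes from $s=s'$ to the opposite common value through a single blip $[t_1,t_1+\ell]$, with $t_1\ge2R$. Its weight is $\epsilon^2dt_1d\ell/4$.

If the ket flips first, Eqs. (5) and (6) give

$$\langle f,\nu f\rangle=2\lambda^2\!\int\! d\omega\,S\,\frac{1-\cos\omega\ell}{\omega^2},\qquad \langle f,Gg\rangle=-\lambda^2\!\int_0^\ell\! dt\!\int_t^\infty\! G_0=-\frac{\lambda^2}{4\pi^2}\!\int\! d\omega\,F^2\,\frac{\sin\omega\ell}{\omega}.$$

Hence $\mathcal F=e^{-Q(\ell)}$, where

$$Q(\ell)=\frac{\lambda^2}{2\pi^2}\int d\omega\,F(\omega)^2\,\frac{\cosh\pi\omega-\cos\omega(\ell+i\pi)}{\omega\sinh\pi\omega}. \tag{12}$$

If the bra flips first, $\mathcal F=e^{-Q(-\ell)}$. The two orders together give the flip rate $\epsilon^2K(\lambda)/4$, with

$$K(\lambda)=\int_{-\infty}^\infty e^{-Q(\ell)}d\ell .$$

This is the golden-rule rate of the spin-boson model. The usual shift of contour [17] shows that it is positive at every coupling. Indeed, $Q$ is analytic for $-\pi<\mathrm{Im}\,\ell<0$ and continuous up to the boundary. For real $\ell$ and $0\le y\le\pi$,

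$$\mathrm{Re}\,Q(\ell-iy)\ge\frac{\lambda^2}{2\pi^2}\int d\omega\,F^2\,\frac{1-\cos\omega\ell}{\omega\sinh\pi\omega}\ge\lambda^2(c|\ell|-C).$$

We may therefore move the contour to $\mathrm{Im}\,\ell=-\pi$. There $Q$ is real, and $Q(\ell-i\pi)\le C\lambda^2(1+|\ell|)$. Thus

$$K(\lambda)\ge c\,e^{-C\lambda^2}/\lambda^2>0. \tag{13}$$

## III. SEPARATE FIELDS

### A. One qubit accelerating

We first show that the channel of one qubit, with a general switching function, is entanglement breaking at large $a$.

We may take $T$ to be the right end of the support of $\chi$. Choose a closed interval $I\subset(0,T)$ on which $\chi\ge\chi_0>0$ and $\Omega(T-\tau)\le1/4$. Fix $\tau_1<\tau_2$ in its interior. The times $a\tau_1$ and $a\tau_2$ cut the window into three segments.

Let $\Lambda_j$ be the exact channel for segment $j$ alone, with the field starting in the vacuum. Let $\mathcal D$ be complete dephasing in the $X$ basis. We claim that

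$$\Lambda=\tilde\Lambda+O(L^{-3/2}),\qquad \tilde\Lambda\equiv\Lambda_3\mathcal D\Lambda_2\mathcal D\Lambda_1. \tag{14}$$

The channel $\tilde\Lambda$ is a sum over the histories with $\xi=0$ at both cuts. The weights are the same as for $\Lambda$, but $\mathcal F$ is replaced by the product $\mathcal F_1\mathcal F_2\mathcal F_3$ of the functionals of the segments. Applying Eq. (9) to each factor shows that this sum is dominated by the majorant (10) times a constant.

Call a history *quiet* if $\xi=0$ within a distance $\sqrt L$ of both cuts. Any other history has a blip that meets one of these two neighborhoods, and there are two possibilities.

1. The blip lies inside $aI$. We integrate over its two flips and bound the other flips by the total mass. Such histories contribute at most
$$O(\epsilon^2)\int_0^\infty(\ell+2\sqrt L)\,e^{-b\chi_0^2\ell}d\ell=O(L^{-3/2}).$$
2. The blip leaves $aI$. It then covers a part of $aI$ of length at least $cL$, and such histories contribute $O(e^{-cL})$.

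For a quiet history with $\sqrt L>2R$, the phase in Eq. (8) splits exactly into the three segments, because $G_0$ has range $2R$. The noise terms that connect different segments are $O(e^{-\sqrt L})$. Hence $\mathcal F=\mathcal F_1\mathcal F_2\mathcal F_3+O(e^{-\sqrt L})$, and Eq. (14) follows.

The map $\mathcal D\Lambda_2\mathcal D$ flips the classical bit $s$ with some probability $p$. This probability is the same for both values of $s$, since $\mathcal F$ is invariant under $(s,s')\to(-s,-s')$. By Eq. (11), with $b\chi_0^2$ in place of $b$, histories with two or more blips contribute $O(L^{-2})$ to $p$.

Now take one blip of fixed length $\ell$, starting at a fixed proper time $\tau\in(\tau_1,\tau_2)$. As $a\to\infty$, continuity of $\chi$ and the finite range of $G_0$ imply that $\mathcal F_2\to e^{-Q(\pm\ell)}$, evaluated at the coupling $\lambda\chi(\tau)$. Dominated convergence and Eq. (13) give

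$$p=\frac{\Omega^2}{4a}\left[\int_{\tau_1}^{\tau_2}K\big(\lambda\chi(\tau)\big)\,d\tau+o(1)\right],\qquad\text{so}\quad \frac cL\le p\le\frac12 \tag{15}$$

for large $a$.

Define the positive operators $M_s=\Lambda_1^\dagger(|s\rangle\langle s|)$, which sum to $\mathbb 1$, and the states $\sigma_s=\Lambda_3(|s\rangle\langle s|)$. Then

$$\tilde\Lambda(\rho)=(1-2p)\sum_s\mathrm{Tr}(M_s\rho)\,\sigma_s+p\,\mathrm{Tr}(\rho)\,\Lambda_3(\mathbb 1). \tag{16}$$

Setting $\Omega=0$ in the last segment makes its channel unital. By Duhamel's formula, it changes the propagator by at most $\Omega(T-\tau_2)/2\le1/8$ in norm. Hence $\|\Lambda_3(\mathbb 1)-\mathbb 1\|\le1/2$.

The first term of Eq. (16) has a positive partial transpose, and the second contributes at least $p/2$. Therefore

$$J^\Gamma\ge\frac p2-O(L^{-3/2}), \tag{17}$$

which is positive for all sufficiently large $a$.

### B. $N-1$ qubits accelerating

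With separate fields, the channel of $N$ qubits is a tensor product. Suppose that the first $N-1$ factors have the form $\sum_i\mathrm{Tr}(M^{(q)}_i\,\cdot\,)\sigma^{(q)}_i$. The output is then a sum of terms $\sigma^{(1)}_{i_1}\otimes\cdots\otimes\sigma^{(N-1)}_{i_{N-1}}\otimes\rho_{i_1\dots i_{N-1}}$ with $\rho_{i_1\dots i_{N-1}}\ge0$, whatever the last channel is. We have proved the following.

**Theorem 1.** *For each qubit there is a finite $a_q^*$, depending only on $\lambda_q,\Omega_q,T_q,\chi_q$ and $\psi$, such that its exact channel is entanglement breaking for all $a_q\ge a^*_q$. If the fields are separate and $a_q\ge a_q^*$ for at least $N-1$ qubits, every initial state becomes fully separable. The remaining qubit may move in any way.*

### C. Threshold at weak coupling

Take rectangular switching, fix $\Omega$ and $T$, and put

$$\gamma=2\pi S(0)\lambda^2a=\frac{\lambda^2F(0)^2a}{4\pi^2}.$$

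To locate the threshold, we examine sequences along which $\lambda\to0$ and $\gamma\to\gamma_\infty\in[0,\infty]$. The constants in this subsection are independent of $\lambda$ for $|\lambda|\le1$.

First let $\gamma_\infty<\infty$, and fix a history in proper time. If $\hat\xi$ is the Fourier transform with respect to $\tau$, then

$$\langle f,\nu f\rangle=\lambda^2a\int S(\omega/a)|\hat\xi(\omega)|^2d\omega\;\longrightarrow\;\gamma_\infty\int\xi^2d\tau .$$

For $\gamma_\infty>0$ this holds because $a\to\infty$, and for $\gamma_\infty=0$ because $S$ is bounded. Since $\xi\zeta=0$ pointwise, only pairs of times that straddle a flip contribute to the phase. Thus $|\langle f,Gg\rangle|\le C\lambda^2n\to0$.

By dominated convergence, $\Lambda$ tends to the solution at $\tau=T$ of

$$\dot\rho=-\tfrac i2\Omega[Z,\rho]+\gamma_\infty(X\rho X-\rho). \tag{18}$$

The entanglement-breaking condition for this equation was found in Ref. [9], and we recall it, writing $\gamma$ for $\gamma_\infty$. The channel is unital. Its Bloch matrix consists of $e^{-2\gamma T}$ and the block $\exp\left[T\left(\begin{smallmatrix}0&-\Omega\\ \Omega&-2\gamma\end{smallmatrix}\right)\right]$. The smallest eigenvalue of $J^\Gamma$ is one half of $1$ minus the sum of the three singular values, divided by two as a whole, namely $(1-\sigma_1-\sigma_2-\sigma_3)/2$. Explicitly, it equals

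$$e^{-\gamma T}\left\{\sinh\gamma T-\left[1+\frac{\gamma^2\sinh^2\big(T\sqrt{\gamma^2-\Omega^2}\big)}{\gamma^2-\Omega^2}\right]^{1/2}\right\}. \tag{19}$$

This expression changes sign exactly once. To see this, let

$$E(x)=\frac{\sinh^2\sqrt x}{x}=2\int_0^1(1-v)\cosh(2v\sqrt x)\,dv .$$

The sign of Eq. (19) is that of $\gamma^2T^2[E(\gamma^2T^2)-E(\gamma^2T^2-\Omega^2T^2)]-1$. The integral representation shows that $E(x)>E(x')$ and $E'(x)>E'(x')$ whenever $x\ge0$ and $x>x'$. The bracket is therefore positive and increasing in $\gamma$. We denote the unique zero of Eq. (19) by $\gamma_*$.

Now let $\gamma_\infty=\infty$. In Eq. (11), $B$ is bounded, $\delta$ and $\Delta$ are $O(1/\gamma)$, and $bL\ge c\gamma$. The diagonal of $J$ is $(1-p,p,p,1-p)$, where

$$p=\tfrac14\epsilon^2LK(\lambda)+O(\gamma^{-2}),\qquad\text{so}\quad c/\gamma\le p\le C/\gamma .$$

The error has three sources. Multiple blips give $O(\Delta^2)$, blips starting before $t=2R$ give $O(\epsilon^2/b)$, and the truncation of the $\ell$ integral at the end of the window gives $O(\epsilon^2/b^2)$.

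Entries of $J^\Gamma$ that connect a diagonal entry $p$ with a diagonal entry $1-p$ have $k=1$, so they are $O(1/\gamma)$. The other off-diagonal entries are $O(\gamma^{-2})$. After rescaling to unit diagonal, $J^\Gamma$ becomes $\mathbb 1+O(\gamma^{-1/2})$, which is eventually positive.

Every sequence of values of $\gamma$ has a subsequence of one of these two kinds. This gives the following.

**Theorem 2.** *Take rectangular switching. For every $\eta>0$ and all sufficiently small $|\lambda|$, the exact channel is entanglement breaking for all $\gamma\ge\gamma_*+\eta$, and is not entanglement breaking for any $\gamma\le\gamma_*-\eta$. The smallest admissible threshold in Theorem 1 is therefore*

$$a^*=\frac{4\pi^2\gamma_*}{\lambda^2F(0)^2}\,[1+o(1)],\qquad\lambda\to0. \tag{20}$$

As $\Omega T\to\infty$, one has $\gamma_*T\to\ln(1+\sqrt2)$, in agreement with the secular result [9,10]. For a small detector this gives $a^*\approx34.8/(\lambda^2T)$.

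## IV. COMMON FIELD

We now couple all $N\ge2$ qubits to one field, with arbitrary nonzero couplings and rectangular switching. The transverse positions $\mathbf y_q$ are fixed and distinct, and all the accelerations are at least some $a_0>0$.

Consider any sequence of configurations in which $N-1$ accelerations tend to infinity. After relabeling and passing to a subsequence, there are two cases. Either all the accelerations diverge, and we set $M=N$, or $a_N$ converges, and we set $M=N-1$. We call the qubits $q\le M$ *fast*. In both cases $\kappa\to0$ by Eq. (2), so Eq. (9) eventually applies.

### A. Choi matrix

Label the input and output of a fast qubit by $\alpha_q=(s_q^{\rm in},s_q^{\rm out})$, and let $\alpha$ be the string of all these $2M$ signs. The Choi matrix consists of blocks $J_{\alpha\alpha'}$ acting on the input and output of qubit $N$. If $M=N$, the blocks are numbers.

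Put

$$p_q=\tfrac14\epsilon_q^2L_qK(\lambda_q),\qquad w_q(\alpha_q)=\begin{cases}1,&s_q^{\rm in}=s_q^{\rm out},\\ p_q,&s_q^{\rm in}\ne s_q^{\rm out},\end{cases}\qquad w(\alpha)=\prod_{q\le M}w_q(\alpha_q).$$

By Eq. (13), $p_q$ is a positive constant times $1/L_q$.

Let $k_q\in\{0,1,2\}$ be the number of entries in which $\alpha_q$ and $\alpha_q'$ differ. This is the number of ends of the window at which $\xi_q\ne0$. If $k_q=0$ and $s_q^{\rm in}\neq s_q^{\rm out}$, there must be an interior blip. The majorant of qubit $N$ has bounded mass, so Eq. (11) gives

$$\|J_{\alpha\alpha'}\|\le C\prod_{q\le M}d_q,\qquad d_q=\begin{cases}w_q(\alpha_q),&k_q=0,\\ L_q^{-k_q},&k_q=1,2.\end{cases} \tag{21}$$

The diagonal blocks satisfy

$$J_{\alpha\alpha}=w(\alpha)\,[J_N+o(1)], \tag{22}$$

where $J_N$ is the Choi matrix of qubit $N$ alone at its limiting acceleration. If $M=N$, we set $J_N=1$.

To prove Eq. (22), keep only the histories in which each fast qubit has one blip if it flips, and none otherwise. By Eq. (11), the other histories contribute $o(w(\alpha))$.

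In the remaining histories, fix the lengths and the starting proper times of the blips of the fast qubits, and fix the history of qubit $N$ in proper time. All the norms $\|f_q\|_1$ and $\|g_q\|_\infty$ then stay bounded along the sequence. By Eq. (7), the terms with $q\ne q'$ in the exponent of Eq. (8) are $O(\kappa)$ and tend to zero.

Thus $\mathcal F$ tends to the functional of qubit $N$ alone, multiplied by one factor $e^{-Q(\pm\ell_q)}$ for each blip. After division by $w(\alpha)$, the majorant is integrable in these variables uniformly along the sequence. Dominated convergence gives Eq. (22).

### B. The remaining qubit

We next show that $J_N$ is positive definite when $M=N-1$. If $U$ is the propagator of this qubit and the field, $J_N$ is the Gram matrix of the four field vectors $\langle s^{\rm out}|U|s^{\rm in}\rangle|0\rangle$.

A linear relation among these vectors has the form $\int d\mu(s)\,V[s]|0\rangle=0$. Here $\mu$ is the weight of the ket histories, multiplied by a coefficient that depends on $(s^{\rm in},s^{\rm out})$.

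The vector $V[s]|0\rangle$ is a coherent state in the Fock space over $L^2(\mathbb R,D(\omega)d\omega)$, where

$$D(\omega)=\frac{\omega F(\omega)^2}{4\pi^2(1-e^{-2\pi\omega})}.$$

Its $j$-particle component is a nonzero constant times $\langle0|V[s]|0\rangle\,\hat s(\omega_1)\cdots\hat s(\omega_j)$. Because of the Unruh effect, $D>0$ almost everywhere, at negative as well as positive frequencies. By continuity in the frequencies, the relation implies

$$\int d\mu(s)\,\langle0|V[s]|0\rangle\;\hat s(\omega_1)\cdots\hat s(\omega_j)=0$$

for all $j\ge0$ and all real $\omega_1,\dots,\omega_j$.

We have $\hat s(-\omega)=\overline{\hat s(\omega)}$. These products therefore span a self-conjugate algebra that separates the points of the weak-$*$ compact unit ball of $L^\infty[0,L_N]$. By the Stone-Weierstrass theorem, the measure $\langle0|V[s]|0\rangle\,d\mu(s)$ vanishes. The vacuum amplitude is never zero, so $\mu=0$.

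The four classes of histories are disjoint, and each carries a nonzero measure because $\Omega_N\ne0$. Hence all four coefficients vanish, and $J_N>0$.

### C. At least $N-1$ qubits accelerating strongly

We absorb each off-diagonal block into a separable operator by averaging over phases, a standard device [18].

Fix $\alpha\ne\alpha'$, write $A=J_{\alpha\alpha'}$, and let $P$ be the set of positions at which the two strings differ. Choose numbers $v_i>0$ for $i\in P$. Let $|e\rangle$ be the product vector with factors

$$v_i^{1/2}|\alpha_i\rangle+v_i^{-1/2}e^{i\vartheta_i}|\alpha'_i\rangle\quad(i\in P),\qquad |\alpha_i\rangle\quad(i\notin P).$$

With $\Theta=\sum_i\vartheta_i$, the operator $2\|A\|+e^{i\Theta}A+e^{-i\Theta}A^\dagger$ is positive. Averaging its tensor product with $|e\rangle\langle e|$ over independent uniform phases gives

$$|\alpha\rangle\langle\alpha'|\otimes A+|\alpha'\rangle\langle\alpha|\otimes A^\dagger+2\|A\|\sum_\beta v(\beta)\,|\beta\rangle\langle\beta|\otimes\mathbb 1. \tag{23}$$

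The sum runs over the strings that agree with $\alpha$ or $\alpha'$ at each position. The coefficient is $v(\beta)=\prod_{i\in P}v_i^{\pm1}$, with the upper sign where $\beta_i=\alpha_i$.

We choose the $v_i$ qubit by qubit, and multiply the resulting factor of $v(\beta)$ by the bound $d_q$ of Eq. (21).

- If $k_q=0$, there is nothing to choose, and the product is $w_q(\beta_q)$.
- If $k_q=1$, exactly one of $\alpha_q,\alpha'_q$ describes a flip. We take $v_i=p_q^{\pm1/2}$ so that the factor equals $w_q(\beta_q)/\sqrt{p_q}$. The product is $O(L_q^{-1/2})\,w_q(\beta_q)$.
- If $k_q=2$, we take both $v_i$ equal to $1$. The product is $L_q^{-2}=O(L_q^{-1})\,w_q(\beta_q)$.

At least one $k_q$ is nonzero, so $\|A\|v(\beta)=o(w(\beta))$.

Now subtract the operator (23) from $J$ for each of the finitely many unordered pairs $\{\alpha,\alpha'\}$. By Eq. (22), what remains is

$$\sum_\beta|\beta\rangle\langle\beta|\otimes w(\beta)\,[J_N+o(1)].$$

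Each block of this remainder is eventually positive, because $J_N>0$. Thus $J$ is separable with respect to the $2M$ inputs and outputs of the fast qubits, with the input and output of qubit $N$ taken together as one further party.

Inserting this decomposition into $\Lambda(\rho)=\mathrm{Tr}_{\rm in}[(\rho^T\otimes\mathbb 1)J]$ gives the form (1) for every $\rho$. So there can be no sequence of counterexamples along which $N-1$ accelerations diverge. We conclude the following.

**Theorem 3.** *Let $N$ qubits be coupled to one field with rectangular switching. Fix any nonzero couplings, positive gaps and durations, distinct transverse positions, and $a_0>0$. There is a finite $a^*$ such that, if all the accelerations are at least $a_0$ and at least $N-1$ of them exceed $a^*$, every initial state becomes fully separable.*

### D. Necessity of the assumptions

The number $N-1$ cannot be lowered to $N-2$, for separate fields or for a common field. Prepare qubits 1 and 2 in a Bell state and fix their accelerations.

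In the Heisenberg picture, $\phi_1$ and $\phi_2$ are the free fields plus the retarded fields of bounded sources. Their norms on the initial state are therefore at most $\nu_0(0)^{1/2}+\sum_{q'}|\lambda_{q'}|\int|G_{qq'}|\,dt$, which is bounded uniformly in the other accelerations. By Duhamel's formula, turning on $\lambda_1$ and $\lambda_2$ changes the final state by $O(|\lambda_1|L_1+|\lambda_2|L_2)$. For small $\lambda_1$ and $\lambda_2$, the pair stays entangled however strongly the others accelerate.

The gap is also essential. For $\Omega=0$ there are no flips, and the channel multiplies the coherence by $e^{-2\langle f,\nu f\rangle}>0$. Such a channel is not entanglement breaking at any finite acceleration.

Finally, the positions in Theorem 3 must differ. Two identical qubits at the same point keep a singlet intact, since $X_1+X_2$ and $Z_1+Z_2$ both annihilate it.

## V. SUMMARY

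We have shown that the Unruh effect destroys all entanglement among $N$ field-coupled qubits at finite acceleration, for every initial state and every nonzero coupling. Table I compares the two settings.

| | Separate fields | Common field |
|---|---|---|
| Switching | Continuous on its window, of bounded variation | Rectangular |
| Strongly accelerating qubits | At least $N-1$ | At least $N-1$ |
| Remaining qubit | Any motion | At rest in the wedge, with any acceleration $\ge a_0$ |
| Final state | Fully separable | Fully separable |
| Threshold | Independent of $N$; Eq. (20) for weak coupling and rectangular switching | Finite; may depend on $N$ and the positions |

TABLE I. Conditions for the sudden death of all entanglement under the exact dynamics.

The mechanism is the same in both settings. Strong noise dephases a qubit in the eigenbasis of its coupling operator, which by itself would never remove all the entanglement. The gap adds incoherent flips with a probability of order $1/a$, and these are enough to make the state separable. We have not treated general switching for a common field.

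A qubit at rest at radius $r$ outside a Schwarzschild black hole of mass $m$ has acceleration $a=mr^{-2}(1-2m/r)^{-1/2}$. As in Ref. [6], we approximate the region near the horizon by the Rindler wedge, with the Hartle-Hawking state represented by the Minkowski vacuum. Corrections due to curvature are not estimated here. In this approximation, all entanglement among $N$ qubits dies once $N-1$ of them are held within a proper distance $1/a^*$ of the horizon. This establishes the conjecture of Ref. [6] and extends it to qubits that share one field.
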